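\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[margin=27mm]{geometry}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\A{\mathscr{A}}
\def\B{\mathscr{B}}
\def\C{\mathscr{C}}
\def\H{\mathscr{H}}
\def\K{\mathscr{K}}
\def\M{\mathscr{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Equality of generalized quasiarithmetic means]{The equality of two-variable generalized quasiarithmetic means without differentiability assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'ales and Zakaria proved that a two-variable mean which is both a Bajraktarevi\'c mean and a Cauchy mean is quasiarithmetic if its generators are eight times continuously differentiable, and they asked whether this assumption can be omitted. We show that it can. We also solve the equality problem of two-variable Bajraktarevi\'c means for merely continuous generators. Both results are particular cases of a theorem on the means generated by two symmetric beta measures with parameters $p,q\in\,]0,2]$. Outside two curves of parameters (up to symmetry), we determine exactly when the equality of such means forces them to be quasiarithmetic.
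\end{abstract}

\maketitle

\section{\bf Introduction}

Let $I$ be a nonempty open real interval. A continuous strictly monotone function $\varphi:I\to\R$ generates the \emph{quasiarithmetic mean}
\[
 \A_\varphi(x,y):=\varphi^{-1}\Big(\frac{\varphi(x)+\varphi(y)}2\Big).
\]
Let $\C_0(I)$ be the class of pairs $(f,g)$ of continuous functions on $I$ such that $g>0$ and $f/g$ is strictly monotone. To such a pair and a Borel probability measure $\mu$ on $[0,1]$, Losonczi and P\'ales \cite{LP} attached the \emph{generalized quasiarithmetic mean}
\[
 \M_{f,g;\mu}(x,y):=\Big(\frac fg\Big)^{-1}\bigg(\frac{\int f(tx+(1-t)y)\,d\mu(t)}{\int g(tx+(1-t)y)\,d\mu(t)}\bigg).
\]
The measure $\frac12(\delta_0+\delta_1)$ gives the \emph{Bajraktarevi\'c mean} $\B_{f,g}$ of \cite{Baj}. The Lebesgue measure gives the \emph{Cauchy mean} generated by the primitives of $f$ and $g$. Two pairs are \emph{equivalent}, $(f,g)\sim(h,k)$, if one is the image of the other under an invertible constant matrix. Equivalent pairs generate the same mean.

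The equality problem of two Bajraktarevi\'c means was solved by Losonczi \cite{Los99} for six times differentiable generators; see also \cite{LPZ}. P\'ales and Zakaria \cite{PZ22} lowered the assumption to continuous differentiability with nonvanishing Wronskians, and suggested that continuity should suffice. For two Cauchy means, the problem was solved by Losonczi \cite{Los03}, and its regularity aspect was treated by Matkowski \cite{Mat}. The equality of these means to quasiarithmetic ones was described in \cite{LoPZ,Pal11,PZ20}.

Our starting point is the paper \cite{PZ} of P\'ales and Zakaria. They introduced a family of measures $\pi(\ell,p)$ which contains the two measures above for $p=2$ and $p=\frac23$, and studied the equation
\begin{equation}\label{main}
 \M_{f,g;\pi(\ell,p)}=\M_{h,k;\pi(\ell,q)}.
\end{equation}
Their main theorem solves it for $(p,q)=(2,\frac23)$ and eight times continuously differentiable generators with nonvanishing Wronskians. It shows that a mean which is both a Bajraktarevi\'c and a Cauchy mean is quasiarithmetic, and so extends a theorem of Alzer and Ruscheweyh \cite{AR}. They left open whether this holds for generators in $\C_0(I)$.

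The aim of this paper is to answer this question affirmatively and to treat the other parameters as well. We consider the pairs $p,q\in\,]0,2]$ which satisfy one of the following conditions:
\begin{itemize}
\item[(A)] $p=q$ or $\frac1p+\frac1q=2$;
\item[(B)] (A) does not hold, $p\ne\frac23$, $q\neq\frac23$, and $\big|\frac1p-\frac1q\big|\ne1$.
\end{itemize}
The pair $(2,\frac23)$ satisfies (A). We call $(p,q)$ \emph{exceptional} if $p\neq q$ and
\[
 p+q=2,\qquad\text{or}\qquad \max(p,q)=3\min(p,q)<2,\qquad\text{or}\qquad\{p,q\}=\{\tfrac32,\tfrac34\}.
\]
For every non-exceptional pair satisfying (A) or (B), Theorem~\ref{TM} gives all solutions of \eqref{main} in $\C_0(I)$. For $\ell=\frac1{16}$, either $p=q$ and the generators are equivalent, or the common mean is quasiarithmetic. Theorem~\ref{TE} shows that this is false for every exceptional pair. The pairs which are not settled are listed at the end of the paper.

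Instead of eliminating unknowns from high-order derivatives, we use the Euler--Poisson--Darboux equation satisfied by the integral averages (cf.\ \cite{Car}). The idea of gaining regularity by solving a linear system for the derivatives occurs in \cite{PZ22}; here it is applied to limits of normalized increments. For smooth generators and $p,q\in\{2,\frac23\}$, the problem is closely related to Bol's theorem \cite{Bol} on linear webs containing a pencil. In case (B) we use a form of Bott's vanishing argument \cite{Bott}. The proof of the answer to the open problem does not depend on Section~\ref{SB}.

\section{\bf Auxiliary results on measures}

For $p\in\,]0,2]$, put
\[
 a:=\tfrac1p,\qquad \alpha:=a-\tfrac12,\qquad \lambda:=\alpha(\alpha-1).
\]
Let $\pi_2:=\frac12(\delta_0+\delta_1)$ and, for $p<2$, let $\pi_p$ be the probability measure with density proportional to $(t(1-t))^{\alpha-1}$. Its $2n$th centralized moment is $(2n)!/(16^nn!(a)_n)$, where $(a)_n:=a(a+1)\cdots(a+n-1)$. Thus $\pi_p$ is the measure $\pi(\frac1{16},p)$ of \cite{PZ}. For $0<\ell\le\frac1{16}$, the measure $\pi(\ell,p)$ is its image under the contraction of ratio $4\sqrt\ell$ about $\frac12$. We take $\ell=\frac1{16}$ and return to the general case after Theorem~\ref{TM}.

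We write $F:=(f,g)$, $G:=(h,k)$, $M:=\M_{f,g;\pi_p}$, and $[\cdot,\cdot]$ for the determinant of two vectors. \emph{A star marks the object which belongs to $(G,q)$ instead of $(F,p)$}, except that we write $b:=a^*$ and $\beta:=\alpha^*$. Condition (A) means that $\lambda=\lambda^*$. The case $\lambda=\lambda^*=0$, that is, $p,q\in\{2,\frac23\}$, will be called \emph{classical}. For $x<y$, define
\[
 u(x,y):=\Big(\frac{y-x}2\Big)^{\alpha}\int F(tx+(1-t)y)\,d\pi_p(t).
\]
The mean is characterized by $[u,F(M)]=0$, and $x<M(x,y)<y$.

\begin{lemma}\label{LT}
Let $F$ be continuous.
\begin{enumerate}[(i)]
\item The equation $u_{xy}=-\lambda u/(y-x)^2$ holds in the integrated sense on every compact rectangle in $\{x<y\}$.
\item If $u(x,\cdot)$ vanishes on $]x,y_0[$, then so does $F$. If $u(x,\cdot)$ is of class $C^{n+\lceil\alpha\rceil}$ there, then $F$ is of class $C^n$ there.
\item For $x,y>0$, put $H:=\frac14(\sqrt x+\sqrt y)^2$ and $\zeta:=(\sqrt x-\sqrt y)^2/(\sqrt x+\sqrt y)^2$. Then
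\begin{equation}\label{pow}
 \int(tx+(1-t)y)^j\,d\pi_p(t)=H^j\,{}_2F_1(-j,1-a-j;a;\zeta).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For a polynomial $F$, the moments give
\begin{equation}\label{ser}
 u(z-t,z+t)=t^\alpha\sum_{n\ge0}\frac{F^{(2n)}(z)}{4^nn!(a)_n}t^{2n}.
\end{equation}
Hence $u_{tt}-u_{zz}=\lambda u/t^2$, and (i) follows by uniform approximation. Assertion (ii) is obvious for $\alpha=0$. For $\alpha>0$, the function $(y-x)^{\alpha-1}u(x,y)$ is a constant multiple of the Riemann--Liouville integral of order $\alpha$ of $(y-x)^{\alpha-1}F(y)$. This is inverted by integrating $\lceil\alpha\rceil-\alpha$ times and differentiating $\lceil\alpha\rceil$ times, which proves (ii). By \eqref{ser}, the left side of \eqref{pow} is $z^j\,{}_2F_1(-\frac j2,\frac{1-j}2;a;t^2/z^2)$, where $z=H(1+\zeta)$ and $t^2=4H^2\zeta$. So \eqref{pow} is Gauss's quadratic transformation.
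\end{proof}

\section{\bf Auxiliary results on generalized quasiarithmetic means}

In this section $F$ is sufficiently smooth and $[F',F]\ne0$. Write $F''=a\Phi F'+\Psi F$. By \eqref{ser}, $M(x-t,x+t)=x+\frac14\Phi(x)t^2+O(t^4)$. Therefore $M=M^*$ implies $\Phi=\Phi^*$.

Choose an increasing $\varphi$ with $\Phi=2\varphi''/\varphi'$. Put $V:=(\varphi')^{-2}$ and $X:=\varphi^{-1}$, and let $\Sigma$ be the Schwarzian derivative of $X$. Then $\Sigma\circ\varphi=\frac12V''-\frac38V'^2/V$, and $[F',F]$ is a constant multiple of $V^{-a}$. Consequently $F=(\varphi')^\alpha\,E\circ\varphi$, where $E''=PE$ with a scalar function $P$. Substitution gives
\begin{equation}\label{ode}
 VF''+aV'F'+\frac{a(2a-1)}6V''F=cF,
\end{equation}
where $c:=(P+\frac23\lambda\Sigma)\circ\varphi$.

Introduce the variables $\tau,s$ by $x=X(\tau-s)$, $y=X(\tau+s)$, and put $\Box:=\partial_s^2-\partial_\tau^2$. Lemma~\ref{LT}(i) becomes
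\begin{equation}\label{box}
 \Box u=\lambda\Omega u,\qquad \Omega:=\frac{4X'(\tau-s)X'(\tau+s)}{(y-x)^2}=\frac1{s^2}+\frac23\Sigma(\tau)+O(s^2).
\end{equation}
The function $\Omega$ is even in $s$, satisfies Liouville's equation $\Box\log\Omega=2\Omega$, and is unchanged if $X$ is composed with a M\"obius map. The expansion $u=s^\alpha(E(\tau)+\cdots)$ in even powers of $s$ is determined by its first term, since $(\alpha+2n)(\alpha+2n-1)\ne\lambda$ for $n\geq1$. Give the $i$th derivatives of $\Sigma$ and $P$ the weight $i+2$. Then
\[
 m:=\varphi(M)=\tau+\sum_{n\ge2}c_n(\tau)s^{2n}
\]
in the sense of Taylor expansions, where $c_n$ is a polynomial of weight $2n-1$ in these derivatives.

Write $u=\rho E(m)$, so that $\rho=s^\alpha(1+O(s^2))$. The coefficients of $E'$ and $E$ in \eqref{box} give
\begin{equation}\label{rho}
 (\rho^2m_s)_s=(\rho^2m_\tau)_\tau,\qquad \frac{\Box\rho}\rho=\lambda\Omega+(m_\tau^2-m_s^2)P(m).
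\end{equation}
By the first equation, the function $N:=\int_0^s\rho^2m_\tau\,ds$ satisfies
\begin{equation}\label{dN}
 dN=\rho^2(m_\tau\,ds+m_s\,d\tau).
\end{equation}
If $M=M^*$, then $dN^*=(\rho^*/\rho)^2dN$. Hence $N^*$ and $\rho^*/\rho$ are functions of $N$ near the diagonal.

\begin{proposition}\label{PQ}
\begin{enumerate}[(i)]
\item If $m=\tau$ near the diagonal, then $c$ is constant. If also $\lambda\ne0$, then $V$ is a polynomial of degree at most four.
\item Let $V$ be a polynomial of degree at most four which is positive on $I$, and let $F\in\C_0(I)$ satisfy \eqref{ode} with a constant $c$. Then $M=\A_\varphi$ on $I^2$, where $\varphi=\int V^{-1/2}$, and $u=A(s)E(\tau)$ with an analytic function $A$ of $s>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Omega=4\sqrt{V(x)V(y)}\,\partial_x\partial_y\log(y-x)$ and
\[
 \partial_s\partial_\tau\log(y-x)=\frac{V'(x)+V'(y)}{2(y-x)}-\frac{V(y)-V(x)}{(y-x)^2}=\frac{y-x}2\int_0^1t(1-t)V'''(tx+(1-t)y)\,dt.
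\]
Differentiating and integrating by parts, we get
\begin{equation}\label{V5}
 \Omega_{s\tau}=\sqrt{V(x)V(y)}\,(y-x)\int_0^1t^2(1-t)^2V^{(5)}(tx+(1-t)y)\,dt.
\end{equation}
If $m=\tau$, then \eqref{rho} shows that $\rho=A(s)$ and $A''/A=\lambda\Omega+P(\tau)$. Now (i) follows from \eqref{box} and \eqref{V5}.

In (ii), formula \eqref{V5} gives $\Omega=\wp(s)+\frac23\Sigma(\tau)$ with some function $\wp$. Let $A=s^\alpha(1+\cdots)$ be the solution of $A''=(\lambda\wp+c)A$ whose second factor is even. Then $A(s)E(\tau)$ solves \eqref{box} and has the same expansion as $u$. The two functions are analytic, so they are equal, and thus $m=\tau$.
\end{proof}

We say that $F,G$ are \emph{standard} on an interval if there are a polynomial $V$ of degree at most four, positive on this interval, and constants $c,c^*$ such that $F$ satisfies \eqref{ode} and $G$ satisfies its starred version.

\section{\bf Regularity of the generating functions}

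In the classical case we assume that $p\ge q$. Here $u$ equals $\frac12(F(x)+F(y))$ or $\frac12\int_x^yF$. The substitution $F\mapsto(\gamma')^\alpha F\circ\gamma$ therefore preserves $u$ and conjugates the mean by $\gamma$. For $p=2$, any increasing homeomorphism $\gamma$ is allowed; for $p=\frac23$, we require a $C^1$-diffeomorphism. Changing the sign of $f$ if necessary, we can thus achieve that
\begin{equation}\label{norm}
 f/g=\mathrm{id}\quad\text{if }p=q=2,\qquad k=1\quad\text{if }q=\tfrac23.
\end{equation}
In this section and the next two, we take the following hypothesis.
\begin{itemize}
\item[$(\H)$] $J$ is an open interval, $F,G\in\C_0(J)$, and $M=M^*$ on $J^2$. If $p=q$, then $F$ and $G$ are not equivalent on any subinterval. In the classical case, \eqref{norm} holds.
\end{itemize}
Put $\phi:=f/g$, $r:=u_1/u_2$, and $\theta:=\phi\circ(\phi^*)^{-1}$. Then $\theta$ is a homeomorphism, and the equality of the means reads $r=\theta(r^*)$.

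Fix $x\in J$. A \emph{variation at $x$} is a triple $(w,w^*,e)$, where $e\in\R$ and $w,w^*$ are $\R^2$-valued functions of $y\in J$, $y>x$, such that
\[
 w'(y)=-e\lambda\frac{u(x,y)}{(y-x)^2},\qquad (w^*)'(y)=-e\lambda^*\frac{u^*(x,y)}{(y-x)^2}.
\]
In the classical case we also require the linearized form of \eqref{norm}, namely $e=2[w,F(x)]/g(x)^2$ or $e=-2w_2^*$, respectively. A variation is determined by $(w(y_0),w^*(y_0),e)$ for any fixed $y_0$. We put $B:=[w,u]/u_2^2$; this is the corresponding variation of $r$. \emph{Left variations} are defined by interchanging the roles of $x$ and $y$, and everything below applies to them too.

Consider the curve $\Gamma(x):=(u(x,y_0),u^*(x,y_0),x)$. Let $x_n\ne x_n'$ both tend to $x$, and put $\delta_n:=|\Gamma(x_n')-\Gamma(x_n)|$. By Lemma~\ref{LT}(i), along a subsequence, the increments of $(u,u^*,x)$ divided by $\delta_n$ converge to a nonzero variation, locally uniformly in $y$. We call this a \emph{limit variation}.

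A point $y>x$ is \emph{active} if $M(x,\cdot)$ is not constant in any neighborhood of $y$. Since $x<M(x,y)<y$, the active points accumulate at $x$.

\begin{lemma}\label{L1}
For a nonzero variation, $B$ or $B^*$ is nonzero at some active point.
\end{lemma}

\begin{proof}
Suppose that $B$ vanishes at all active points. On a maximal interval of constancy of $M(x,\cdot)$, the function $u_2B=w_1-rw_2$ is constant because $w'$ is parallel to $u$, and the left endpoint is active. Hence $w$ is parallel to $u$ everywhere. If $e\lambda\ne0$, then $w_2$ is strictly monotone, and $r=w_1/w_2$ has zero derivative wherever $w_2\neq0$, which is impossible. So $e\lambda=0$. Then $w$ is constant, and it is zero because $r$ is not constant. If the same holds for $B^*$, then $w=w^*=0$ and $e\lambda=e\lambda^*=0$, whence $e=0$.
\end{proof}

\begin{lemma}\label{L2}
On some subinterval of $\phi^*(J)$, the function $\theta$ is a $C^1$-diffeomorphism.
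\end{lemma}

\begin{proof}
Take a limit variation with $x_n=x$. By Lemma~\ref{L1} and symmetry, we may assume that $B^*\neq0$ on a compact interval $Y$ on which $r^*=r^*(x,\cdot)$ is not constant. For $y\in Y$,
\[
 \theta\big(r^*(y)+\delta_n(B^*(y)+o(1))\big)-\theta(r^*(y))=\delta_n(B(y)+o(1)).
\]
So $B(y)/B^*(y)$ is a one-sided derived number of $\theta$ at $r^*(y)$, say from the right; the side does not depend on $y$. By Dini's theorem on derived numbers, for every interval $Y'\subseteq Y$, the difference quotients of $\theta$ on $r^*(Y')$ lie between the bounds of $B/B^*$ on $Y'$.

Let $\sigma$ be an interior point of $r^*(Y)$. Take the first and the last crossing of the level $\sigma$ on the way from a point below this level to a point above it. This gives $y_-,y_+$ with $r^*(y_\pm)=\sigma$ whose neighborhoods are mapped onto sets containing left and right neighborhoods of $\sigma$, respectively. Hence $\theta$ has the strict one-sided derivatives $(B/B^*)(y_\pm)$ at $\sigma$. They agree, since $(B/B^*)(y_-)$ is also a right derived number. So $\theta$ is of class $C^1$ in the interior of $r^*(Y)$, and $\theta'$ is not identically zero there.
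\end{proof}

Suppose now that $\theta$ is a $C^1$-diffeomorphism on $\phi^*(]x,\sup J[)$. Let $\K(x)$ be the linear space of the variations at $x$ which satisfy
\begin{equation}\label{K}
 B=\theta'(r^*)B^*\qquad(y\in J,\ y>x).
\end{equation}
It contains all limit variations. We call $x$ \emph{regular} if $\K(x)$ has no nonzero element with $e=0$.

\begin{lemma}\label{L3}
If $\lambda=\lambda^*$, then $\dim\K(x)\le1$.
\end{lemma}

\begin{proof}
Otherwise $\K(x)$ has a nonzero element with $e=0$. Its components are constant vectors, and both are nonzero by \eqref{K}. Apply constant matrices to $u$ and $u^*$ so that both vectors become $(1,0)$, and change $\theta$ accordingly. The new functions $u_2,u_2^*$ do not vanish for $y$ close to $x$, because $M(x,y)>x$ and $M(x,y)\to x$. For such $y$, \eqref{K} gives $\theta'(r^*)=u_2^*/u_2$.

For a second, independent element $(w,w^*,e)$, condition \eqref{K} says that the $C^1$ function
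\[
 \Theta(y,\sigma):=w_1(y)-\theta(\sigma)w_2(y)-w_1^*(y)+\sigma w_2^*(y)
\]
vanishes on the graph of $r^*$. So does $\Theta_y$, since $w'$ and $(w^*)'$ are parallel to $u$ and $u^*$. Put $\chi(y):=\Theta_\sigma(y,r^*(y))=w_2^*-\theta'(r^*)w_2$. Where $\chi\ne0$, the function $r^*$ is locally constant by the implicit function theorem, and so
\[
 \chi'=-e\lambda\big(u_2^*-\theta'(r^*)u_2\big)/(y-x)^2=0.
\]
Thus the continuous function $\chi$ is constant. As $r^*$ is not constant, $\chi=0$, that is, $w_2^*u_2=w_2u_2^*$.

If $e\lambda=0$, then $w_2$ is a constant, which is nonzero by independence. If $e\lambda\ne0$, then $w_2$ is strictly monotone. In both cases $w_2\ne0$ and $(w_2^*/w_2)'=0$ for $y$ close to $x$. Hence $u_2^*/u_2=\theta'(r^*)$ is constant, $\theta$ is affine on the range of $r^*$, and $u^*=Lu$ with an invertible constant matrix $L$. Letting $y\to x$ gives $\alpha=\beta$. By Lemma~\ref{LT}(ii), $G=LF$ on an interval, which contradicts $(\H)$.
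\end{proof}

\begin{lemma}\label{L4}
Let $\alpha\ne\beta$, and let $\theta$ be a $C^1$-diffeomorphism up to the endpoint $\phi^*(x)$. If $x$ is not regular, then $|\phi^*(y)-\phi^*(x)|\asymp(y-x)^{|\alpha-\beta|}$ as $y\downarrow x$.
\end{lemma}

\begin{proof}
There are nonzero constant vectors $w,w^*$ with $(w_1-rw_2)/u_2=\theta'(r^*)(w_1^*-r^*w_2^*)/u_2^*$. Each of the two linear factors is comparable either with $1$ or with $\delta:=|r^*-\phi^*(x)|$, while $u_2/u_2^*\asymp(y-x)^{\alpha-\beta}$. Hence $\delta\asymp(y-x)^{|\alpha-\beta|}$. Since $\phi^*$ is monotone, $C^{-1}|\phi^*(\frac{x+y}2)-\phi^*(x)|\le\delta\le|\phi^*(y)-\phi^*(x)|$ with a constant $C$, and the assertion follows.
\end{proof}

\begin{proposition}\label{PR}
Assume $(\H)$ and either (A) or (B). For every $n\in\N$, there is a subinterval of $J$ on which $F$ and $G$ are of class $C^n$ and have nonvanishing Wronskians.
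\end{proposition}

\begin{proof}
We first show that there is a regular point whenever $\theta$ is a $C^1$-diffeomorphism on $\phi^*(J)$. Suppose not. In case (B), Lemma~\ref{L4} shows that the right derivative of $\phi^*$ is everywhere zero or everywhere infinite, which is impossible. In case (A), every $\K(x)$ is a line on which $e=0$. Choose a linear functional which does not vanish on the line at some fixed point, and let $t$ be its value on $\Gamma$. Near that point the increments satisfy $|\Delta\Gamma|\le C|\Delta t|$, so $t$ is a continuous injective function of $x$. On the other hand, $\Delta x=o(|\Delta\Gamma|)$ at every point. Hence $dx/dt=0$ identically, which is absurd.

We now prove by induction on $n\geq0$ that, after shrinking $J$, the functions $u,u^*$ are of class $C^n$ on $\{x<y\}$ and $\theta$ is a $C^{n+1}$-diffeomorphism. For $n=0$, this is Lemma~\ref{L2}. Assume it for $n$ and take a regular point. Then \eqref{K} at finitely many points $y_i$, together with $e=0$, forces a variation to vanish, and this remains true for nearby $x$. For these $x$, all limit variations have $e\ne0$. So $\Gamma'(x)$ exists and is the unique solution with $e=1$ of a linear system of full column rank with $C^n$ coefficients. Thus $\Gamma\in C^{n+1}$, and $u_x,u_x^*\in C^n$ by Lemma~\ref{LT}(i). We shrink $J$ and repeat this for left variations, obtaining $u,u^*\in C^{n+1}$.

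By Lemma~\ref{L1} applied to $(u_x,u_x^*,1)$, there is a point with $r_x^*r_y^*\ne0$. For fixed $x$, both $r^*$ and $\theta'(r^*)=r_x/r_x^*$ are $C^{n+1}$ functions of $y$ near this point, again by Lemma~\ref{LT}(i). Hence $\theta\in C^{n+2}$ on a subinterval, and the induction is complete. Lemma~\ref{LT}(ii) gives the smoothness of $F$ and $G$. The Wronskians cannot vanish on an interval, since $\phi$ and $\phi^*$ are strictly monotone.
\end{proof}

\section{\bf Smooth solutions in case (A)}

\begin{proposition}\label{PA}
Assume $(\H)$ and (A), and let $\{p,q\}\ne\{\frac32,\frac34\}$. If $F,G$ are sufficiently smooth and have nonvanishing Wronskians, then $m=\tau$ near some point of the diagonal.
\end{proposition}

\begin{proof}
For small $s>0$, we use $m,N$ as coordinates on a rectangle. With $\kappa:=m_\tau^2-m_s^2$, formula \eqref{dN} gives $\kappa(ds^2-d\tau^2)=\rho^{-4}dN^2-dm^2$. Hence $\Box=\kappa\mathcal L$, where
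\[
 \mathcal L:=\rho^2\partial_N\,\rho^2\partial_N-\rho^2\partial_m\,\rho^{-2}\partial_m.
\]
Put $K:=\Omega/\kappa$. The second equation of \eqref{rho} and Liouville's equation, which expresses that the metric $K(\rho^{-4}dN^2-dm^2)$ has constant curvature, take the form
\begin{equation}\label{LK}
 \frac{\mathcal L\rho}\rho=\lambda K+P(m),\qquad \mathcal L\log K=2K+2\rho^2(\rho^{-2})_{mm}.
\end{equation}
The first equation also holds with $\rho^*=\eta(N)\rho$ and $P^*$ in place of $\rho$ and $P$. Subtraction gives $(\rho^4\eta')_N=D(m)\eta$, where $D:=P^*-P$.

As $s\to0$, we have $\eta=s^{\beta-\alpha}(1+O(s^2))$, so $\rho^4\eta'=(\beta-\alpha)s^{\alpha+\beta-1}+O(s^{\alpha+\beta+1})$. This tends to $\beta-\alpha$ both for $\alpha=\beta$ and for $\alpha+\beta=1$. Therefore
\begin{equation}\label{rho4}
 \rho^4\eta'(N)=D(m)\Lambda(N)+\beta-\alpha,\qquad\Lambda(N):=\int_0^N\eta.
\end{equation}
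We claim that, after shrinking, $D$ is constant and $\eta'\ne0$. Then $\rho$ depends only on $N$, and so $\Box m=0$. The initial values $m=\tau$ and $m_s=0$ at $s=0$ then give $m=\tau$.

Let $\alpha=\beta$. If $D=0$ on an interval, then $E^*\sim E$ there, contrary to $(\H)$. So we may assume that $D\ne0$, whence $\eta'\ne0$. By \eqref{rho4}, $\rho^4(m_1,N)/\rho^4(m_2,N)=D(m_1)/D(m_2)$. The left side tends to $1$ as $N\to0$, because $\rho\sim(2aN)^{\alpha/(2a)}$. Thus $D$ is constant.

Let $\alpha\ne\beta$. Then $\eta'\ne0$ for small $N$. Suppose that $D'\ne0$ on an interval, and put $T:=D(m)+(\beta-\alpha)/\Lambda(N)$. Thus $\rho^4$ is the product of $T$ and a function of $N$. Let $\mathcal R$ be the ring of finite sums of products of a function of $m$ and a function of $N$. By Cauchy's determinant formula, the kernel $1/T$ has infinite rank, so $1/T\notin\mathcal R$. Modulo $T\mathcal R$, direct differentiation gives
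\[
 T^2\frac{\mathcal L\rho}\rho\equiv\frac5{16}D'^2,\qquad T^2\mathcal L\log|T|\equiv\frac32D'^2,\qquad T^2\rho^2(\rho^{-2})_{mm}\equiv\frac34D'^2.
\]
If $\lambda=0$, the first equation of \eqref{LK} yields $D'^2\equiv0$, that is, $1/T\in\mathcal R$, a contradiction. If $\lambda\ne0$, it shows that $Y:=T^2K\in\mathcal R$ and $Y\equiv5D'^2/(16\lambda)$. The second equation, multiplied by $T^2Y^2$, then gives $Y^2(\frac92D'^2+2Y)\equiv0$. Hence $\frac92+\frac5{8\lambda}=0$, so $\{\alpha,\beta\}=\{\frac16,\frac56\}$. This is the excluded pair.
\end{proof}

\section{\bf Smooth solutions in case (B)}\label{SB}

In this section $(p,q)$ satisfies (B) and is not exceptional. Thus $\lambda\ne\lambda^*$, and
\begin{equation}\label{par}
 \epsilon:=a+b-2\ne0,\quad |a-b|\notin\{0,1\},\quad a,b\ne\tfrac32,\quad \tfrac ab\notin\{3,\tfrac13\},\quad(1-p)^2\ne(1-q)^2.
\end{equation}
We first show that the solutions form an algebraic cone. Give $\Phi^{(i)}$ the weight $i+1$ and $\Psi^{(i)}$ the weight $i+2$. By \eqref{ser}, the coefficient of $t^{2n}$ in $M(x-t,x+t)$ is a polynomial of weight $2n-1$ in these derivatives. For $n\ge2$, its linear part is
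\[
 \frac{a\Phi^{(2n-2)}+(2n-2)\Psi^{(2n-3)}}{4^nn!(a)_n}.
\]
The sequences $\frac a{(a)_n}-\frac b{(b)_n}$, $\frac{n-1}{(a)_n}$, $\frac{n-1}{(b)_n}$ are linearly independent. Otherwise $(a)_n/(b)_n$, which grows like $n^{a-b}$, would be a quotient of two affine functions of $n$. We can therefore choose three of the equations obtained by comparing coefficients, differentiate them to a common weight $n_0$, and solve them for the derivatives of $\Phi,\Psi,\Psi^*$ of weight $n_0$. This gives a polynomial system of ordinary differential equations. In particular, sufficiently smooth solutions are analytic.

From now on we allow complex germs. Their initial data form an algebraic set $\widehat Z$. If $\varphi'=1$ at the base point, a polynomial change of coordinates preserving the weights replaces these data by the value of $\Phi$ and the jet of $(\Sigma,P,P^*)$. The value of $\Phi$ can be changed freely by a M\"obius substitution. So $\widehat Z=\CC\times Z$, where $Z$ is the algebraic set of jets of the triples $(\Sigma,P,P^*)$ with $c_n=c_n^*$ for all $n$.

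The set $Z$ is a weighted cone; let $\mathcal E$ be its Euler vector field. Differentiation with respect to $\tau$ is a polynomial vector field $\partial$ on $Z$ which raises weights by one. The solution $(\Phi,\Psi,\Psi^*)=(-1/x,0,0)$ has $V=x$ and $M=H$. Its jets lie on the one-dimensional cone $L\subseteq Z$ formed by the solutions
\[
 (\Sigma,P,P^*)=(-\tfrac32,\lambda,\lambda^*)\,\varkappa^2(1-\varkappa\tau)^{-2}\qquad(\varkappa\in\CC).
\]
Finally, put $\nu:=(2aN)^{1/(2a)}=s+O(s^3)$, and write $\nu^*=\nu+\sum_{n\ge1}\iota_n\nu^{2n+1}$. Here $\iota_n$ is a polynomial of weight $2n$ on $Z$. As $N^*$ is a function of $N$, we have $\partial\iota_n=0$.

\begin{lemma}\label{L5}
Let $\mu(s)=s+O(s^3)$ be odd and holomorphic, put $t:=\mu^2$, and let $\wp'^2$ be a cubic polynomial of $\wp$ with leading coefficient $4$. Suppose that
\[
 \frac{A'}A=\frac{2a-\mu'}{2\mu},\qquad\frac{A''}A=\lambda\wp+l(t),
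\]
where $l$ is affine, and that the starred equations hold with the same $\mu$ and $\wp$. Then $\mu'=1+\gamma t$ with a constant $\gamma$, and
\begin{equation}\label{AA}
 A''/A=\lambda/t+\gamma(\tfrac12-2a)-\tfrac14\gamma^2t.
\end{equation}
\end{lemma}

\begin{proof}
Put $v:=\mu'$ and $w:=t\wp$. We have $4tA''/A=-2\mu v'+3v^2-8av+4a^2$. Solving the two equations for $w$ and $\mu v'$, we find affine functions $l_1,l_2$ such that
\begin{equation}\label{vt}
 w=w_0(v)+tl_1(t),\qquad 4tv\frac{dv}{dt}=3(v-1)(v-v_0)+tl_2(t),
\end{equation}
where $w_0(v):=1+2(1-v)/\epsilon$ and $v_0:=-1+2(4ab-3)/(3\epsilon)$. The equation for $\wp$, multiplied by $t^3$, becomes a polynomial relation $Q(t,v)=0$. It has degree four in $v$ and a nonzero constant leading coefficient, and
\[
 Q(0,v)=\Big(\frac3\epsilon(v-1)(v-v_0)+2vw_0(v)\Big)^2-4w_0(v)^3.
\]
Thus $v$ is an algebraic function of $t$ without finite poles. All of its branches satisfy \eqref{vt}, so their values at $t=0$ are $1$ or $v_0$. We compute
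\[
 Q_v(0,1)=\frac{8((a-b)^2-1)}{\epsilon^2},\qquad Q(0,v_0)=\frac{32ab}{3\epsilon}(v_0-1)\Big(\frac{(3a-b)(a-3b)}{3\epsilon^2}\Big)^2.
\]
By \eqref{par}, every branch has the value $1$, and $1$ is a simple root. So there is only one branch, and $v$ is a polynomial of $t$. If its degree $d$ were at least $2$, then \eqref{vt} would give $4d=3$. Hence $v=1+\gamma t$, and \eqref{AA} follows by substitution.
\end{proof}

\begin{lemma}\label{L6}
\begin{enumerate}[(i)]
\item A solution for which all $c_n$ and $\iota_n$ vanish identically lies on $L$.
\item If $\partial=\varkappa\mathcal E$ at a point of $Z$, then all $c_n$ vanish along the corresponding solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As in Proposition~\ref{PQ}, $\rho=A(s)$, $\Omega=\wp(s)+\frac23\Sigma(\tau)$, and $A''/A=\lambda\wp+c$. For fixed $\tau$, Liouville's equation is a first-order linear equation for $\wp'^2$ as a function of $\wp$, and its solutions are cubics with leading coefficient $4$. Moreover, $A^2=\nu^{2a-1}\nu'$ and $\nu=\nu^*$. So Lemma~\ref{L5} applies to $\mu:=\nu/\nu'$ with constant $l,l^*$.

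Subtracting the two versions of \eqref{AA} shows that $\wp-1/t$ is constant, and then $\gamma=0$. Thus $A=s^\alpha$, $\wp=s^{-2}$, $P=-\frac23\lambda\Sigma$, and $P^*=-\frac23\lambda^*\Sigma$. Liouville's equation now gives $\Sigma''=-4\Sigma^2$ and $\Sigma'^2=-\frac83\Sigma^3$, which proves (i).

(ii) The triple $(\Sigma,P,P^*)$ is a constant vector times $(1-\varkappa\tau)^{-2}$. If $\varkappa=0$, then $c_n=0$ because its weight is odd. Otherwise, after a translation, it is a constant vector times $\tau^{-2}$. We may take $X=\tau^e$, or $X=\log\tau$ with $e:=0$. Then $m$ and $\rho$ are homogeneous in $(\tau,s)$ of degrees $1$ and $\alpha$, and $E(m)=\sqrt m\,\widehat E(\log m)$, where $\widehat E''=\kappa\widehat E$ with a constant $\kappa$.

Replace the variables $\tau\pm s$ by $\exp(\tau\pm s)$. Then
\[
 \log m=\tau+\textstyle\int_0^s\mu,\qquad u=\exp(a\tau)A(s)\widehat E(\log m),\qquad\Box u=\lambda\wp u,
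\]
where $\mu=s+O(s^3)$ is odd and $\wp=e^2/\sinh^2(es)$. The coefficients of $\widehat E'$ and $\widehat E$ give the equations of Lemma~\ref{L5} with $l(t)=a^2+\kappa(1-t)$. Hence $\mu'=1+\gamma t$ and, by subtraction, $\wp=1/t+h_0+h_1t$ with constants $h_0,h_1$. The equation $\wp'^2=4\wp^2(\wp+e^2)$ becomes
\[
 (1+\gamma t)^2(1-h_1t^2)^2=(1+h_0t+h_1t^2)^2(1+(h_0+e^2)t+h_1t^2).
\]
The last factor must be a square, and we find that $(h_0,h_1)$ is $(\gamma,0)$ or $(2\gamma,\gamma^2)$. Evaluating the rational identity \eqref{AA} at $t=1$, we get, respectively,
\[
 (\gamma+1)(a^2+\tfrac14\gamma)=0\qquad\text{or}\qquad(\gamma+1)(a^2+\gamma(a-1)^2)=0.
\]
The same equation holds for $b$. By \eqref{par}, $\gamma=-1$. So $m=\exp(\tau)\cosh s$, which is the arithmetic mean of $\exp(\tau\pm s)$.
\end{proof}

Next we describe $Z$ near $L$. Put $\omega:=(x\Phi+1,x^2\Psi,x^2\Psi^*)$. Let $\hat z\in\widehat Z$ be the jet at $x=1$ of the solution $\omega=0$, and let $z_0\in L$ be its projection.

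\begin{lemma}\label{L7}
There is a family $\mathcal P$ of solutions with the following properties.
\begin{enumerate}[(i)]
\item For its members, $\omega$ is holomorphic in the unit disc and $\omega(0)=0$. The family is compact for locally uniform convergence, and no member lies on $L$.
\item For every $\delta>0$, each point of $Z\setminus L$ close enough to $z_0$ is, up to scaling, the jet of a member of $\mathcal P$ at a point $x$ with $0<|x|<\delta$.
\item For the members of $\mathcal P$, with $\varphi=\sqrt x\,(1+O(x))$, all $c_n$ are odd holomorphic functions near $\tau=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: power series.} Let $\omega$ be a power series with $\omega(0)=0$, and let $a\notin\N$. We may take $f=x^{1-a}(1+\cdots)$ and $g=1+\cdots$. By \eqref{pow}, the averages of $x^n$ and $x^{1-a+n}$ are $H^n$ and $H^{1-a+n}$ times polynomials in $\zeta$ of degree at most $n$. Hence
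\begin{equation}\label{HH}
 M/H\text{ is a power series in $H$ and $H\zeta$ with constant term }1.
\end{equation}
By continuity of the coefficients in $a$, this also holds for $a\in\N$. So $m$ is an odd power series in $\sqrt x,\sqrt y$, and hence in $\tau,s$. This proves (iii) for any family satisfying (i).

\emph{Step 2: linearization at $\omega=0$.} Let $\omega=(\omega_0,\omega_1,\omega_1^*)$ be an infinitesimal perturbation proportional to $x^j$. It perturbs $f=x^{1-a}$ and $g=1$ by the relative amounts
\[
 \frac{a(1-a)\omega_0+\omega_1}{j(j+1-a)}\qquad\text{and}\qquad\frac{\omega_1}{j(j-1+a)}.
\]
By \eqref{pow}, the perturbation of $M/H$ is $\sum_{n\ge1}(1-j)_{n-1}\gamma_n(H)\zeta^n/n!$, where
\[
 \gamma_n:=\frac1{(a)_n}\bigg(a(a-j)_{n-1}\omega_0+\frac{(a-j)_{n-1}-(2-a-j)_{n-1}}{1-a}\omega_1\bigg).
\]
These expressions are polynomials in $j$ and are regular at $a=1$, so they are valid for all $j$ and $a$. Differentiating in $j$, we may also let the components of $\omega$ lie in $x^{j_0}\CC[\log x]$, with $j$ standing for the operator $x\,d/dx$. Note that $\gamma_1,\gamma_2$ determine $\omega_0,\omega_1$.

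We claim that \emph{if $\gamma_n=\gamma_n^*$ for all $n\ge1$, then $\omega=0$ unless $j_0=-1$, and for $j_0=-1$ the space of such $\omega$ is at most one-dimensional.} Put $d_n:=(n+a)\gamma_{n+1}-(n+a-1-j)\gamma_n$. The formula for $\gamma_n$ gives $d_n=-2(2-a-j)_{n-1}\omega_1/(a)_n$, whence
\begin{equation}\label{dn}
 (n+a)d_{n+1}=(n+1-a-j)d_n.
\end{equation}
So either $d_n=0$ for large $n$, or the norm of $d_n$ is $n^{1-2a-\operatorname{Re}j_0+o(1)}$. From $\gamma_n=\gamma_n^*$, we get
\begin{equation}\label{dd}
 d_n-d_n^*=(a-b)(\gamma_{n+1}-\gamma_n),\qquad(n+b)d_n-(n+a)d_n^*=(b-a)(j+1)\gamma_n.
\end{equation}
Eliminating $\gamma_n$ and using \eqref{dn}, we obtain $(3-2a+O(\frac1n))d_n=(3-2b+O(\frac1n))d_n^*$. Since $a,b\ne\frac32$ and $a\ne b$, both sequences vanish for large $n$. By \eqref{dd}, $\gamma_n$ is eventually equal to some $\gamma_\infty$ with $(j+1)\gamma_\infty=0$.

It remains to see that $\gamma_\infty=0$ implies $\omega=0$. If $\gamma_n$ were the last nonzero term, then \eqref{dn} would give $((n-j)^2-(a-1)^2)\gamma_n=0$, and likewise for $b$. This is impossible, since $(a-1)^2\ne(b-1)^2$. The claim is proved.

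\emph{Step 3: the nearby solutions.} The jet of a solution at $x$, rescaled to the point $1$, moves on $\widehat Z$ under an autonomous vector field with time $\log x$. This field vanishes at $\hat z$. Embed the germ of $\widehat Z$ at $\hat z$ in its Zariski tangent space, and extend this field and the field of translations in $x$ holomorphically.

A generalized eigenvector with eigenvalue $j_0$ gives a solution of $(1-j)_{n-1}(\gamma_n-\gamma_n^*)=0$ for all $n$. By Step 2, all eigenvalues are positive integers, apart from the simple eigenvalue $-1$, whose eigenvector is the translation. The unstable manifold is therefore a complex hypersurface transversal to the translations. So a small translation moves any point of $\widehat Z$ near $\hat z$ into it.

By the Poincar\'e--Dulac theorem (see \cite{Arn}), the unstable manifold has holomorphic coordinates in which the trajectories are $x^{j_i}p_i(\log x)$. Here the $j_i$ are the positive eigenvalues and the $p_i$ are polynomials. For a trajectory in $\widehat Z$, we thus have an expansion $\omega=\sum_{i\ge1}\omega^{[i]}$ with $\omega^{[i]}\in x^i\CC[\log x]^3$.

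Suppose that $\omega^{[i]}$ is the first term containing a logarithm, and form $\gamma_n,\gamma_n^*$ from it. Consider the terms of degree $i$ in $(M-M^*)/H=0$. By \eqref{HH}, the earlier terms of $\omega$ contribute $H^i$ times a polynomial in $\zeta$ of degree at most $i$. Hence $(1-j)_{n-1}(\gamma_n-\gamma_n^*)$ is free of logarithms for $n\le i$, and is zero for $n>i$. In both cases $(j-i)(\gamma_n-\gamma_n^*)=0$. The claim of Step 2 gives $(j-i)\omega^{[i]}=0$, a contradiction.

Thus the $p_i$ are constants. Consequently $\omega$ is holomorphic in a disc, whose radius tends to infinity as the jet tends to $\hat z$. By a substitution $x\mapsto x/(1+\gamma x)$ with small $\gamma$, we also achieve that $\omega_0'(0)=0$. With this normalization, only $\omega=0$ lies on $L$, because the M\"obius transforms of $V=x$ with a simple zero at $0$ are the multiples of $x(1+\gamma x)^3$. Let $\mathcal P$ consist of the normalized solutions whose vector $(p_i)$ has a fixed small norm. Then (i) holds, and (ii) follows by rescaling $x$.
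\end{proof}

The next lemma is a form of Bott's vanishing theorem \cite{Bott}. We include a proof, since the cone may be singular.

\begin{lemma}\label{L8}
Let $Y\ne\{0\}$ be an algebraic cone in $\CC^n$ with positive weights $w_i$. Let $\mathcal X$ be a polynomial vector field which is tangent to $Y$ and raises weights by one. Then $\mathcal X=\varkappa\mathcal E$ at some nonzero point of $Y$, for some $\varkappa\in\CC$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is irreducible of dimension $d+1$. Suppose that $\mathcal X$ and $\mathcal E$ are independent on $Y\setminus\{0\}$. Let $w$ be a common multiple of the weights, and let $\vartheta$ be the $(1,0)$-part of the differential of $\log\sum|z_i|^{2w/w_i}$. Near $Y\setminus\{0\}$, a partition of unity and averaging give a smooth scaling-invariant $(1,0)$-form $\varpi$ with $\varpi(\mathcal E)=0$ and $\varpi(\mathcal X)=\vartheta(\mathcal X)$. The form $\bar\partial(\vartheta-\varpi)$ is annihilated by contraction with both fields, so its $d$th power vanishes on $Y$.

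After the substitution $z_i=t_i^{w_i}$, the forms $\varpi$ and $\bar\partial\vartheta$ descend to a projective variety $Y'$ of dimension $d$. The second is a nonzero multiple of a curvature form of $\mathcal O(w)$. By Stokes' theorem for analytic varieties,
\[
 0=\int_{Y'}\big(\bar\partial(\vartheta-\varpi)\big)^d=\int_{Y'}(\bar\partial\vartheta)^d.
\]
But the last integral is a nonzero multiple of the degree of $Y'$.
\end{proof}

\begin{proposition}\label{PB}
Assume $(\H)$ and (B), and let $(p,q)$ be non-exceptional. If $F,G$ are sufficiently smooth and have nonvanishing Wronskians, then $m=\tau$ near the diagonal.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the graded algebra of functions on $Z$ generated by all $\iota_n$ and $\partial^ic_n$. These generators vanish on $L$. Let $\mathcal S$ be the disjoint union of two compact sets. The first is the unit sphere of $Z$ with a small neighborhood of $L$ removed. The second is $\mathcal P\times\{|\tau|\le\delta\}$, where $\delta$ is small. By Lemma~\ref{L7}, every point of $Z\setminus L$ is a rescaling of a jet represented in $\mathcal S$. The elements of $\mathcal U$ define continuous functions on $\mathcal S$, also at $\tau=0$.

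By Lemma~\ref{L6}(i), the generators have no common zero on $\mathcal S$. So finitely many of them, say $s_i$ of weights $w_i$, have none. Every $s\in\mathcal U$ of weight $w$ then satisfies $|s|\le C\max|s_i|^{w/w_i}$ on $Z$. Hence the closure of the image of $Z$ under $((s_i),s)$ is a cone which meets $\{s_i=0\text{ for all }i\}$ only at the origin. By the graded Nakayama lemma, $s$ is integral over $\CC[(s_i)]$. By the finiteness of integral closure in finitely generated fields, applied to each component of $Z$, the algebra $\mathcal U$ is finitely generated.

Let $Y$ be the algebraic cone with coordinate ring $\mathcal U$. The image of $\mathcal S$ in $Y$ is compact and omits the origin, so the cone over it is closed. This cone contains the image of $Z$, which is dense, and therefore equals $Y$.

Let $z\in Y$ be a point at which some $c_n$ is nonzero. The pairs consisting of a scaling factor and a point of $\mathcal S$ which represent $z$ form a nonempty compact set. This set avoids $\tau=0$, because $c_n$ is odd. Hence the fiber of $Z$ over $z$ is a nonempty compact affine algebraic set, and so it is finite. If $\partial=\varkappa\mathcal E$ at $z$, then the flow of $\partial-\varkappa\mathcal E$ preserves this fiber and therefore fixes its points. This contradicts Lemma~\ref{L6}(ii). We conclude that \emph{all $c_n$ vanish at every point of $Y$ where $\partial$ is a multiple of $\mathcal E$.}

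At such a point all $\partial^ic_n$ vanish as well. By Lemma~\ref{L8}, the invariant cone $\{z\in Y:\iota_n(z)=0\text{ for all }n\}$ is therefore $\{0\}$. So $\mathcal U$ is integral over the algebra generated by the $\iota_n$. The $\iota_n$ are constant along any solution, and hence so are all elements of $\mathcal U$. Thus $\partial=0$ at the corresponding point of $Y$, and all $c_n$ vanish. Since $m$ is analytic, $m=\tau$.
\end{proof}

\section{\bf Necessary and sufficient conditions for the equality of generalized quasiarithmetic means}

We still have to pass from one subinterval to the whole of $I$.

\begin{lemma}\label{LC}
Let $F,G\in\C_0(I)$, and let $M=M^*$ in a neighborhood of the diagonal of $I^2$.
\begin{enumerate}[(i)]
\item If $p=q$ and $F\sim G$ on a subinterval, then $F\sim G$ on $I$.
\item Assume (A) or (B), and \eqref{norm} in the classical case. If $p=q$, assume that $F\not\sim G$. If $F,G$ are standard on a subinterval, then they are standard on $I$.
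\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal subinterval on which the assertion holds with the given constants, and suppose that it has an endpoint in $I$. We may assume that this is its right endpoint and that it equals $0$. We work in a small interval $J$ around $0$ such that $M=M^*$ on $J^2$.

(i) We may assume that $F=G$ to the left of $0$. Choose $x_1<x_2<0$ such that $u(x_1,0)$ and $u(x_2,0)$ are independent. Put $w:=u^*-u$ and $\Delta(y):=\max_{[x_1,x_2]}|w(\cdot,y)|$. For small $y>0$, we have $M(x_i,y)<0$, so $w(x_i,y)$ is parallel to $u(x_i,y)$. By Lemma~\ref{LT}(i), the oscillation of $w(\cdot,y)$ on $[x_1,x_2]$ is $O(\int_0^y\Delta)$. Therefore $\Delta(y)\le C\int_0^y\Delta$, and $\Delta=0$ by Gronwall's inequality. By Lemma~\ref{LT}(ii), $F=G$ beyond $0$, a contradiction.

(ii) By (i), hypothesis $(\H)$ holds. To the left of $0$, the derivative $\phi'$ is a nonzero constant times $V^{-a}g^{-2}$. Since it is integrable and $a\ge\frac12$, the polynomial $V$ has at most a simple zero at $0$. We may thus assume that $\varphi(0-)=0$. The function $X$ extends analytically beyond $0$ as a solution of $X''=\frac12V'(X)$.

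For $x<0$ and $t$ near $0$, define $\tilde u(x,t):=A(s)E(\tau)$, where $\tau-s=\varphi(x)$ and $\tau+s=t$, and define $\tilde u^*$ similarly. By Proposition~\ref{PQ}, $\tilde u(x,t)=u(x,X(t))$ for $t\le0$. By analyticity, $\tilde u$ and $\tilde u^*$ satisfy $\tilde r=\theta(\tilde r^*)$, the equation of Lemma~\ref{LT}(i) with $y=X(t)$, and the relation expressing \eqref{norm}, for $t>0$ too. So the derivative of $(\tilde u,\tilde u^*,X)$ at $t=0$ is a nonzero element of the space $\K(0)$ of left variations.

We show that $\dim\K(0)=1$. In case (A), this is Lemma~\ref{L3}. In case (B) with $V(0)>0$, it follows from Lemma~\ref{L4}, because $\phi$ and $\phi^*$ are analytic up to $0$ with nonzero derivatives. Consider case (B) with $V(0)=0$. The exponents of \eqref{ode} at $0$ are $0$ and $1-a$. As $F$ and $G$ are bounded, $\alpha,\beta<\frac12$. Put $z:=-x$. After a constant linear transformation, the components of $u(x,0)$ are $z^{1/2}$ and $z^\alpha$ times power series $1+O(z)$. Condition \eqref{K} says that
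\[
 \frac{[w,u]}{[u_z,u]}=\frac{[w^*,u^*]}{[u^*_z,u^*]}.
\]
Integrating $w_z=e\lambda u/z^2$, we find that the left side tends to $2e\alpha$ as $z\to0$. Hence $e=0$, and $w$ is constant. The left side is then
\[
 (w_1z^{1/2}-w_2z^{1-\alpha})/(\tfrac12-\alpha)+O(z^{3/2}).
\]
So $w_2=w_2^*=0$, and $w_1$ determines $w_1^*$. This proves that $\dim\K(0)=1$.

Choose a compact interval $K\subset J$ to the left of $0$ such that \eqref{K} on $K$ already defines $\K(0)$, and fix $x_0\in K$. Choose a coordinate of $(u(x_0,y),u^*(x_0,y),y)$ which does not vanish on $\K(0)$; if $V(0)>0$, take the last one. For small $y>0$, choose $t$ near $0$ so that this coordinate of
\[
 W:=\big(u(\cdot,y)-\tilde u(\cdot,t),\ u^*(\cdot,y)-\tilde u^*(\cdot,t),\ y-X(t)\big)
\]
is zero. Let $\Delta(y)$ be the maximum norm of $W$ on $K$. Since $M(x,0)<0$, the function $\theta$ is analytic at the values involved. So $W$ satisfies \eqref{K} on $K$, and the linearized form of \eqref{norm} where it applies, up to $o(\Delta)$.

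By Lemma~\ref{LT}(i), $W$ satisfies the integrated differential equations of a variation up to $O(R)$. Here $R$ is the maximum over $x\in K$ of
\[
 \bigg|\int_0^y\frac{u(x,z)}{(z-x)^2}\,dz-\int_0^t\frac{\tilde u(x,z)}{(X(z)-x)^2}\,dX(z)-(y-X(t))\frac{u(x,0)}{x^2}\bigg|
\]
and of its starred version. Only the zero variation satisfies all these conditions exactly, so $\Delta\le CR$ for small $y$.

If $V(0)=0$, then $X(t)\le0<y$. Thus $R=o(y-X(t))=o(\Delta)$, which is impossible because $\Delta>0$. If $V(0)>0$, then $X(t)=y$ and $R\le C\int_0^y\Delta$, whence $\Delta=0$. By Lemma~\ref{LT}(ii), $F$ and $G$ then agree with their analytic continuations beyond $0$. This contradicts maximality.
\end{proof}

For $c\in\R$, let $S_c$ and $C_c$ be a fundamental system of solutions of $Y''=cY$. We can now state the main result.

\begin{theorem}\label{TM}
Let $(p,q)$ be a non-exceptional pair which satisfies (A) or (B), and let $(f,g),(h,k)\in\C_0(I)$. Then the following assertions are equivalent:
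\begin{enumerate}[(i)]
\item $\M_{f,g;\pi_p}=\M_{h,k;\pi_q}$ on $I^2$.
\item $\M_{f,g;\pi_p}=\M_{h,k;\pi_q}$ in a neighborhood of the diagonal of $I^2$.
\item Either $p=q$ and $(f,g)\sim(h,k)$, or one of the following holds.
\begin{enumerate}[(a)]
\item We have $p,q\in\{2,\frac23\}$, and there are constants $c,c^*$ and a continuous strictly increasing function $\varphi$ such that
\[
 (f,g)\sim(\varphi')^{\frac1p-\frac12}(S_c\circ\varphi,C_c\circ\varphi),\qquad(h,k)\sim(\varphi')^{\frac1q-\frac12}(S_{c^*}\circ\varphi,C_{c^*}\circ\varphi).
\]
Unless $p=q=2$, the function $\varphi$ has a continuous positive derivative. A factor with exponent zero is read as $1$.
\item We have $\{p,q\}\not\subseteq\{2,\frac23\}$, and there are constants $c,c^*$ and a polynomial $V$ of degree at most four, positive on $I$, such that $F=(f,g)$ and $G=(h,k)$ satisfy
\[
 VF''+\frac{V'F'}p+\frac{2-p}{6p^2}V''F=cF,\qquad VG''+\frac{V'G'}q+\frac{2-q}{6q^2}V''G=c^*G.
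\]
\end{enumerate}
\item Either $p=q$ and $(f,g)\sim(h,k)$, or there is a continuous strictly monotone function $\varphi$ such that $\M_{f,g;\pi_p}=\A_\varphi=\M_{h,k;\pi_q}$ on $I^2$.
\end{enumerate}
In case (b), one can take $\varphi=\int V^{-1/2}$ in (iv).
\end{theorem}

\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Proposition~\ref{PQ}(ii) gives (iii)$\Rightarrow$(iv); in case (a), the substitution $\gamma=\varphi^{-1}$ first reduces the assertion to $V=1$.

Assume (ii), and suppose that the first alternative of (iii) fails. In the classical case, make the substitution which gives \eqref{norm}. By Lemma~\ref{LC}(i), hypothesis $(\H)$ holds on every small subinterval. By Propositions \ref{PR}, \ref{PA} and \ref{PB}, there is a subinterval on which $F,G$ are smooth and $m=\tau$. By Proposition~\ref{PQ}(i), $c$ and $c^*$ are constant there. In the nonclassical case, $V$ is also a polynomial of degree at most four.

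The last statement is true in the classical case as well. If $q=\frac23$, then $k=1$ in the starred form of \eqref{ode} shows that $V''$ is constant. If $p=q=2$, then $F=E\circ\varphi$ with $E''=cE$, so $Q(f,g)=1$ for a quadratic form $Q$. As $f/g=\mathrm{id}$, the function $\varphi'$ is a constant times $g^2=1/Q(x,1)$. Hence $V$ is a constant times $Q(x,1)^2$.

Thus $F,G$ are standard on a subinterval, and on $I$ by Lemma~\ref{LC}(ii). In the nonclassical case, this is (b). In the classical case, $E''=cE$ and $(E^*)''=c^*E^*$, and undoing the substitution gives (a).
\end{proof}

For general $\ell$, we have $\M_{f,g;\pi(\ell,p)}(z-t,z+t)=\M_{f,g;\pi_p}(z-4\sqrt\ell\,t,z+4\sqrt\ell\,t)$. Therefore (i)--(iii) remain equivalent for the measures $\pi(\ell,p)$ and $\pi(\ell,q)$. In (iv), the mean $\A_\varphi$ must then be evaluated at the contracted points.

The case $(p,q)=(2,\frac23)$ answers the open problem of \cite{PZ}.

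\begin{corollary}
Without any further regularity assumption, a two-variable mean is both a Bajraktarevi\'c mean and a Cauchy mean if and only if it equals $\A_\varphi$, where $\varphi$ has a continuous nonvanishing derivative.
\end{corollary}

\begin{proof}
Necessity follows from (iii)(a) and (iv) of Theorem~\ref{TM}. For sufficiency, take $\varphi$ increasing and use the pairs $(\varphi,1)$ and $(\varphi\varphi',\varphi')$.
\end{proof}

The case $p=q=2$ confirms the suggestion made in \cite{PZ22}.

\begin{corollary}
Let $(f,g),(h,k)\in\C_0(I)$. Then $\B_{f,g}=\B_{h,k}$ if and only if either $(f,g)\sim(h,k)$, or $(f,g)\sim(S_c\circ\varphi,C_c\circ\varphi)$ and $(h,k)\sim(S_{c^*}\circ\varphi,C_{c^*}\circ\varphi)$ for some constants $c,c^*$ and a continuous strictly monotone function $\varphi$.
\end{corollary}

Finally, we show that no exceptional pair can be admitted in Theorem~\ref{TM}. The third example is related to the tetrahedral evaluations of hypergeometric functions in \cite{Vid}.

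\begin{theorem}\label{TE}
For every exceptional pair $(p,q)$, there are power functions $f,g,h,k$ on $]0,\infty[$ such that $\M_{f,g;\pi_p}=\M_{h,k;\pi_q}$ and this mean is not quasiarithmetic.
\end{theorem}

\begin{proof}
If $p=3q<2$, take $F=(x^2,1)$ and $G=(x^3,x)$. By \eqref{ser}, both means equal $\big(\frac14(x+y)^2+\frac p8(x-y)^2\big)^{1/2}$. Here $V=x^{-p}$.

If $p+q=2$ and $p\ne q$, take $F=(x^{1-a},x^{1-2a})$ and $G=(x^{-b},1)$. Since $\sqrt{xy}=H(1-\zeta)$, formula \eqref{pow} shows that the averages of $f$, $g$ and $h$ are $H^{1-a}$, $(\sqrt{xy})^{1-2a}$ and $H^{1-b}/\sqrt{xy}$. Hence
\[
 M=H^{p-1}(\sqrt{xy})^{2-p}=H^{1-q}(\sqrt{xy})^q=M^*.
\]
Here $V=x^{1+q}$.

If $(p,q)=(\frac32,\frac34)$, take $F=(x^{1/6},1)$ and $G=(x^{-1/6},x^{-1/2})$. Here $V=x^{5/4}$. Put $z:=\frac{x+y}2$, $t:=\frac{y-x}2$ and $w:=t^{2/3}$. A function $t^{1/6}U$ satisfies the equation of Lemma~\ref{LT}(i), which is the same for $p$ and $q$, if and only if $9wU_{zz}=4U_{ww}$. Introduce local coordinates $\xi,\eta$ near $w=0$ by
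\[
 z=\xi^6+20\xi^3\eta^3-8\eta^6,\qquad w=4\eta(\xi^3+\eta^3).
\]
The chain rule gives
\[
 4\xi\eta\,\partial_\xi^2-4\eta^2\partial_\xi\partial_\eta-\xi^2\partial_\eta^2=\tfrac16(z_\xi w_\eta-z_\eta w_\xi)(9w\,\partial_z^2-4\partial_w^2).
\]
So $1$, $\xi$, $\eta$ and $\xi^2\eta$ are solutions. The functions $\xi$ and $4\eta/w=1/(\xi^3+\eta^3)$ are analytic in $(z,t^2)$, and at $t=0$ they equal $z^{1/6}$ and $z^{-1/2}$. By the uniqueness of the expansion of $u$,
\[
 u=t^{1/6}(\xi,1),\qquad u^*=4t^{1/6}(\xi^2\eta,\eta).
\]
Thus $M=\xi^6=M^*$ near the diagonal, and everywhere by analyticity.

If one of these homogeneous means were quasiarithmetic, it would be a power mean \cite{HLP}. Comparing second-order terms at the diagonal would show that it equals $\A_\varphi$ with $\varphi=\int V^{-1/2}$. As $\lambda$ or $\lambda^*$ is nonzero, Proposition~\ref{PQ}(i) would imply that $V$ is a polynomial. This is false in all three cases.
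\end{proof}

Theorems \ref{TM} and \ref{TE} settle every pair with $p=q$ and every pair with $p=2$. They leave undecided exactly those non-exceptional pairs with $\{p,q\}\not\subseteq\{2,\frac23\}$ for which $\frac23\in\{p,q\}$ or $\big|\frac1p-\frac1q\big|=1$. For these pairs, Step~2 of Lemma~\ref{L7} or the reduction to a finite system of differential equations breaks down, and we do not know whether Theorem~\ref{TM} remains true. It is also open to find all solutions for the exceptional pairs.

\begin{thebibliography}{99}

\bibitem{AR} H.~Alzer and S.~Ruscheweyh, \emph{On the intersection of two-parameter mean value families}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2655--2662.

\bibitem{Arn} V.~I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, Springer, 1983.

\bibitem{Baj} M.~Bajraktarevi\'c, \emph{Sur une \'equation fonctionnelle aux valeurs moyennes}, Glasnik Mat.-Fiz. Astronom. Ser. II \textbf{13} (1958), 243--248.

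\bibitem{Bol} G.~Bol, \emph{Geradlinige Kurvengewebe}, Abh. Math. Sem. Univ. Hamburg \textbf{8} (1931), 264--270.

\bibitem{Bott} R.~Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. \textbf{16} (1970), 127--131.

\bibitem{Car} B.~C. Carlson, \emph{Special Functions of Applied Mathematics}, Academic Press, 1977.

\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities}, Cambridge University Press, 1934.

\bibitem{Los99} L.~Losonczi, \emph{Equality of two variable weighted means: reduction to differential equations}, Aequationes Math. \textbf{58} (1999), 223--241.

\bibitem{Los03} L.~Losonczi, \emph{Equality of two variable Cauchy mean values}, Aequationes Math. \textbf{65} (2003), 61--81.

\bibitem{LP} L.~Losonczi and Zs.~P\'ales, \emph{Comparison of means generated by two functions and a measure}, J. Math. Anal. Appl. \textbf{345} (2008), 135--146.

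\bibitem{LPZ} L.~Losonczi, Zs.~P\'ales, and A.~Zakaria, \emph{On the equality of two-variable general functional means}, arXiv:1912.10111.

\bibitem{LoPZ} R.~L. Lovas, Zs.~P\'ales, and A.~Zakaria, \emph{Characterization of the equality of Cauchy means to quasiarithmetic means}, J. Math. Anal. Appl. \textbf{484} (2020), 123700.

\bibitem{Mat} J.~Matkowski, \emph{Solution of a regularity problem in equality of Cauchy means}, Publ. Math. Debrecen \textbf{64} (2004), 391--400.

\bibitem{Pal11} Zs.~P\'ales, \emph{On the equality of quasi-arithmetic and Lagrangian means}, J. Math. Anal. Appl. \textbf{382} (2011), 86--96.

\bibitem{PZ20} Zs.~P\'ales and A.~Zakaria, \emph{On the equality of Bajraktarevi\'c means to quasi-arithmetic means}, arXiv:1904.12612.

\bibitem{PZ} Zs.~P\'ales and A.~Zakaria, \emph{Characterizations of the equality of two-variable generalized quasiarithmetic means}, arXiv:2012.03588.

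\bibitem{PZ22} Zs.~P\'ales and A.~Zakaria, \emph{On the equality problem of two-variable Bajraktarevi\'c means under first-order differentiability assumptions}, arXiv:2112.07396.

\bibitem{Vid} R.~Vid\=unas, \emph{Darboux evaluations of algebraic Gauss hypergeometric functions}, arXiv:math/0504264.

\end{thebibliography}

\end{document}
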